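\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oP}{o_{\Pb_{\theta_0}}(1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}

\title{A short proof of posterior concentration in hidden Markov models with unknown number of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gassiat and Rousseau obtained posterior concentration rates for the density of consecutive observations in a hidden Markov model that may be fitted with too many states. We give a short, self-contained proof of their theorem. It needs no expansion of the likelihood of the observations, no forgetting property of the filter and no perturbation bound for the stationary distribution. It also gives more: the ergodicity coefficient enters through its square root, which improves the rates and halves the threshold on the Dirichlet parameters. One assertion of the published theorem contains an unbounded factor. We prove it as printed whenever the observations are not i.i.d., and with the factor truncated in all cases. An example shows that the truncation is needed.
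\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) with $k$ states describes observations $Y_1,Y_2,\ldots$ by means of an unobserved Markov chain on $\{1,\ldots,k\}$. Given the chain, the observations are independent, and the current state determines the law of each; see Capp\'e \textit{et al.}~\cite{CMR}. The order $k_0$, which is the least number of states compatible with the law of the data, is seldom known, and one often fits a model with $k>k_0$.

Our purpose is to give a simple proof of the main theorem of Gassiat and Rousseau \cite[Theorem~1]{GR}. That theorem says how fast the posterior distribution of the density of $l$ consecutive observations concentrates when $k\ge k_0$. We start with its background and with the way it has been proved.

Overfitted HMMs are not regular models. On the frequentist side, Gassiat and K\'eribin \cite{GK} showed that the likelihood ratio statistic for one state against two is unbounded. In Bayesian analysis, de Gunst and Shcherbakova \cite{GS} treated HMMs of known order, and Rousseau and Mengersen \cite{RM} treated overfitted mixtures. The additional difficulty in an overfitted HMM is that parameters which fit the data well may have a hidden chain that mixes arbitrarily slowly.

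The proof in \cite{GR} has three main parts. A general concentration theorem, modelled on Ghosal and van der Vaart \cite{GV}, is derived from tests whose errors are bounded by an inequality of Rio \cite{Rio}. The denominator of the posterior is bounded by expanding the log-likelihood, using the limit theorems of Douc \textit{et al.}~\cite{DMR} for its gradient and Hessian. Finally, the entropy of a sieve is controlled by bounding the derivatives of the stationary distribution, through the expansion of a determinant. The later work known to us keeps this scheme. Vernet \cite{Ver} uses the same tests for nonparametric emission densities, together with bounds on the mean and variance of the log-likelihood ratio. Van Havre \textit{et al.}~\cite{HRWM} start from the theorem of \cite{GR} and sharpen the bound on the denominator for certain asymmetric priors.

We argue instead under the joint Bayesian law of the parameter and the data. Under that law, the empirical distribution of blocks of $l$ observations is close to the marginal of the parameter that generated them, by a deviation inequality and a union bound. Any event whose joint probability is $o(n^{-D/2})$, where $D$ is the dimension of the model, has vanishing posterior probability under the true law as well. So the marginal of a posterior draw and the true marginal are close to the same empirical distribution, and the triangle inequality finishes the proof.

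Two observations remove the technical work. First, the passage to the true law only requires a bound in total variation, and for such a bound we may reveal the hidden states. The log-likelihood is then an explicit sum. Second, the marginal densities are finite mixtures, so we may discretize their weights without asking how these depend on the transition matrix.

The tools have well-known sources. The passage to the true law is the argument behind Le Cam's inequality \cite{LY}, and its conclusion is an instance of the remote contiguity of Kleijn \cite{Kle}. Bounding the divergence between two HMMs by that of the complete data is a standard device; see Do \cite{Do}. Comparing densities on finitely many sets goes back to Yatracos \cite{Yat}, and our sets and block frequencies are those from which the tests of \cite{GR} are built. The splitting of states and the estimate of the prior mass of slowly mixing chains also come from \cite{GR}. Deviation inequalities of the strength of our Lemma~\ref{lem:dev} are known; see Paulin \cite{Pau}, and Huang and Li \cite{HL} for an elementary treatment of a related bound. Our derivation uses the Poisson equation, as in Glynn and Ormoneit \cite{GO}, to build a substitute for the eigenfunction of the tilted kernel used in large deviation theory (Kontoyiannis and Meyn \cite{KM}). Everything we need is proved below, apart from textbook facts such as Pinsker's inequality.

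Section~\ref{sec:finite} describes the model, states the rates (Theorem~\ref{th:main}) and compares them with those of \cite{GR}. Section~\ref{sec:transfer} states the transfer theorem on which they rest. The proofs are collected in Section~\ref{sec:proofs}.

\section{Finite state space hidden Markov models}\label{sec:finite}

\subsection{Model and notations}

Let $(g_\gamma)_{\gamma\in\Gamma}$, $\Gamma\subset\R^d$, be probability densities with respect to a measure $\nu$ on a Polish space $\mathcal Y$. A parameter $\theta=(Q;\gamma_1,\ldots,\gamma_k)$ consists of a $k\times k$ transition matrix $Q=(q_{ij})$ and $k$ points of $\Gamma$. Each row of $Q$ is identified with its first $k-1$ entries, which range over a simplex $\Delta_k$. The parameter set $\Theta_k=\Delta_k^k\times\Gamma^k$ thus has dimension
\[
D=k(k-1+d).
\]
Under $\Pb_{\theta,x}$, the chain $(X_t)_{t\ge0}$ starts from $X_0=x$ and has transition matrix $Q$. Given the chain, the $Y_t$, $t\ge1$, are independent with densities $g_{\gamma_{X_t}}$. Expectation is written $E_{\theta,x}$, and $Y_{1:n}=(Y_1,\ldots,Y_n)$.

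The true matrix will have positive entries, and so will almost every matrix under the prior. We therefore consider only such matrices. The stationary distribution $\mu_\theta$ is then unique, and the Doeblin coefficient
\[
s_\theta=\sum_{j=1}^k\min_{1\le i\le k}q_{ij}
\]
lies in $(0,1]$. Under the stationary law $\Pb_\theta=\sum_x\mu_\theta(x)\Pb_{\theta,x}$, let $p_\theta$ be the distribution of $X_{1:l}$. The density of $Y_{1:l}$ is
\begin{equation}\label{eq:marg}
f_{l,\theta}(y_{1:l})=\sum_{x_{1:l}}p_\theta(x_{1:l})\prod_{t=1}^l g_{\gamma_{x_t}}(y_t).
\end{equation}

The prior $\Pi_k$ on $\Theta_k$ has Lebesgue density $\pi^{\otimes k}\otimes\omega^{\otimes k}$, where $\pi$ is a density on $\Delta_k$ and $\omega$ a density on $\Gamma$. The initial state has a prior $\pi_{\mathcal X}$ that charges every state, and $\Pi=\Pi_k\otimes\pi_{\mathcal X}$. The joint Bayesian law of $(\theta,Y_{1:n})$ is
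\[
\Mb_n(B)=\sum_{x=1}^k\pi_{\mathcal X}(x)\int\Pb_{\theta,x}\bigl((\theta,Y_{1:n})\in B\bigr)\,\Pi_k(\dd\theta).
\]
The posterior $\Pb^\Pi[\,\cdot\mid Y_{1:n}]$ is the conditional law of $\theta$ given $Y_{1:n}$ under $\Mb_n$. It is given by Bayes' formula, and we set it equal to $\Pi_k$ where that formula is undefined.

\subsection{Posterior convergence rates for the marginal densities}

Fix $l\ge1$. The observations are generated by $\Pb_{\theta_0}$, where $\theta_0=(Q^0;\gamma_1^0,\ldots,\gamma^0_{k_0})$ has $k_0\le k$ states. Our assumptions are as follows.

\begin{description}
\item[A0] All entries of $Q^0$ are positive.
\item[A1] The map $\gamma\mapsto g_\gamma(y)$ is of class $C^2$, and each $\gamma\in\Gamma$ is the centre of a ball $V\subset\Gamma$ such that
\[
\int\sup_{\gamma'\in V}\bigl(\|\nabla\log g_{\gamma'}\|+\|\nabla^2\log g_{\gamma'}\|\bigr)\,g_\gamma\,\dd\nu<\infty .
\]
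\item[A2] For some $a,b>0$ and all large $n$, $\ \sup_{\|\gamma\|\le n^b}\int\|\nabla g_\gamma\|\,\dd\nu\le n^a$.
\item[P] The densities $\pi$ and $\omega$ are continuous and positive on the interior of $\Delta_k$ and on $\Gamma$ respectively, and $\int_{\|\gamma\|\ge n^b}\omega(\gamma)\,\dd\gamma=o(n^{-D/2})$.
\item[A3] Assumption \textbf{P} holds and $\pi(u)\le C\prod_{j=1}^k u_j^{\alpha_j-1}$ for some $C,\alpha_1,\ldots,\alpha_k>0$. We put $\bar\alpha=\alpha_1+\cdots+\alpha_k$.
\item[A3bis] Assumption \textbf{P} holds and $\pi(u)\le C\prod_{j=1}^k e^{-C/u_j}$ for some $C>0$.
\end{description}

Here derivatives are taken in $\gamma$, and $u_k=1-u_1-\cdots-u_{k-1}$. These are the assumptions of \cite{GR}, except that \textbf{A1} is weaker: second moments and two envelope conditions are also required there. As in \cite{GR}, \textbf{A2} is understood to apply along segments (for instance, $\Gamma$ is convex). It is used only through the resulting inequality
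\begin{equation}\label{eq:lip}
\|g_\gamma-g_{\gamma'}\|_1\le n^a\|\gamma-\gamma'\|\qquad\text{for }\|\gamma\|,\|\gamma'\|\le n^b .
\end{equation}

\begin{theorem}\label{th:main}
Under \textup{\textbf{A0}--\textbf{A2}} and \textup{\textbf{P}}, there is a constant $K$ such that
\begin{equation}\label{eq:main}
\Pb^\Pi\Bigl[\theta:\ \sqrt{s_\theta}\,\|f_{l,\theta}-f_{l,\theta_0}\|_1\ge K\sqrt{\tfrac{\log n}{n}}\ \Big|\ Y_{1:n}\Bigr]=\oP .
\end{equation}
If \textup{\textbf{A3}} holds, then for every sequence $M_n\to\infty$,
\begin{equation}\label{eq:dir}
\Pb^\Pi\Bigl[\theta:\ \|f_{l,\theta}-f_{l,\theta_0}\|_1\ge M_n\,n^{-1/2+D/(4\bar\alpha)}\sqrt{\log n}\ \Big|\ Y_{1:n}\Bigr]=\oP .
\end{equation}
If \textup{\textbf{A3bis}} holds, then for some constant $K'$,
\begin{equation}\label{eq:exp}
\Pb^\Pi\Bigl[\theta:\ \|f_{l,\theta}-f_{l,\theta_0}\|_1\ge K'n^{-1/2}\log n\ \Big|\ Y_{1:n}\Bigr]=\oP .
\end{equation}
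\end{theorem}

The complete proof consists of Sections~\ref{sec:pfmain} and~\ref{sec:pftransfer}.

\subsection{The theorem of Gassiat and Rousseau}

Theorem 1 of \cite{GR} makes three assertions. Two of them give rates for $\|f_{l,\theta}-f_{l,\theta_0}\|_1$, namely
\[
n^{-1/2+D/(2\bar\alpha)}\log n\quad\text{under \textbf{A3} with }\bar\alpha>D,
\qquad
n^{-1/2}(\log n)^{3/2}\quad\text{under \textbf{A3bis}}.
\]
They follow from \eqref{eq:dir} with $M_n=\sqrt{\log n}$ and from \eqref{eq:exp}. Both of our rates are faster, and \eqref{eq:dir} gives concentration as soon as $\bar\alpha>D/2$.

The remaining assertion involves $\rho_\theta=(1-s_\theta)^{-1}$ and is printed as
\begin{equation}\label{eq:GR}
\Pb^\Pi\Bigl[\theta:\ (\rho_\theta-1)\,\|f_{l,\theta}-f_{l,\theta_0}\|_1\ge K\sqrt{\tfrac{\log n}{n}}\ \Big|\ Y_{1:n}\Bigr]=\oP .
\end{equation}
The factor $\rho_\theta-1$ is there to discount slowly mixing chains, for which it is small. However, it also blows up when the rows of $Q$ become equal. Theorem 4 of \cite{GR}, from which \eqref{eq:GR} is deduced there, has in its place a bounded factor of the order of $\min(\rho_\theta-1,1)$. We obtain this bounded form in all cases, and the printed form for all dependent data.

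\begin{corollary}\label{cor}
Under \textup{\textbf{A0}--\textbf{A2}} and \textup{\textbf{P}}, \eqref{eq:GR} holds for $K$ large enough with $\rho_\theta-1$ replaced by $\min(\rho_\theta-1,1)$. If the observations are not i.i.d.\ under $\Pb_{\theta_0}$, it holds without this replacement.
\end{corollary}

The exception cannot be removed.

\begin{prop}\label{prop}
Let $k=k_0=l=2$, let $g_\gamma$ be the $\mathcal N(\gamma,1)$ density, $\gamma\in\R$, and let $q^0_{ij}=1/2$, $\gamma_1^0=-1$, $\gamma_2^0=1$. Take for $\pi$ the $\mathrm{Beta}(3,3)$ density and for $\omega$ the standard normal density. Then \textup{\textbf{A0}--\textbf{A3}} hold, also in the form given in \cite{GR}, but for every $K$ the left-hand side of \eqref{eq:GR} tends to $1$ in $\Pb_{\theta_0}$-probability.
\end{prop}

\section{A transfer theorem}\label{sec:transfer}

The next result turns a bound under the joint law $\Mb_n$ into a statement about the posterior under the true law. The event is allowed to depend on the data as well as on the parameter.

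\begin{theorem}\label{th:transfer}
Assume \textup{\textbf{A0}} and \textup{\textbf{A1}}, and let $\pi$ and $\omega$ be continuous and positive as in \textup{\textbf{P}}. If the measurable sets $B_n\subset\Theta_k\times\mathcal Y^n$ satisfy $\Mb_n(B_n)=o(n^{-D/2})$, then
\[
\Pb^\Pi\bigl[\theta:\ (\theta,Y_{1:n})\in B_n\ \big|\ Y_{1:n}\bigr]=\oP .
\]
\end{theorem}

In the language of Kleijn \cite{Kle}, the true law of the data is $n^{-D/2}$-remotely contiguous with respect to the prior predictive law. This is the only property of the posterior used in the proof of Theorem~\ref{th:main}.

\section{Proofs}\label{sec:proofs}

We may regard $\theta_0$ as a point of $\Theta_k$ whose transition matrix has positive entries. To do so, put $\tau(i)=\min(i,k_0)$, give state $i$ the emission parameter $\gamma^0_{\tau(i)}$, and let the chain move from $i$ to $j$ with probability $q^0_{\tau(i)\tau(j)}/\#\tau^{-1}(\tau(j))$. Then $(\tau(X_t))$ is a Markov chain with matrix $Q^0$, so the stationary law of the observations is unchanged. From now on $\theta_0=(Q^0;\gamma^0_1,\ldots,\gamma^0_k)$ denotes this interior point of $\Theta_k$.

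We say that a property of $\theta$ holds \emph{with high posterior probability} if the posterior probability that it fails is $\oP$.

\subsection{Proof of Theorem \ref{th:main}}\label{sec:pfmain}

Let $m=\lfloor n/l\rfloor$ and $Z_i=Y_{(i-1)l+1:il}$. For measurable $A\subset\mathcal Y^l$, put
\[
\widehat F(A)=\frac1m\sum_{i=1}^m\one_A(Z_i),\qquad F_\theta(A)=\Pb_\theta(Y_{1:l}\in A).
\]
Let $\mathcal F_n=\{\theta:\max_j\|\gamma_j\|\le n^b\}$. We use two lemmas, which are proved at the end of this subsection.

\begin{lemma}\label{lem:dev}
For all $\theta$, $x$, $A$ and $t>0$,
\[
\Pb_{\theta,x}\bigl(|\widehat F(A)-F_\theta(A)|\ge t\bigr)\le6\exp(-ms_\theta t^2/20).
\]
\end{lemma}

\begin{lemma}\label{lem:sets}
There are a constant $c$ and, for all large $n$, a family $\mathcal A_n$ of at most $n^c$ measurable subsets of $\mathcal Y^l$ such that, for all $\theta\in\mathcal F_n$,
\[
\|f_{l,\theta}-f_{l,\theta_0}\|_1\le2\max_{A\in\mathcal A_n}|F_\theta(A)-F_{\theta_0}(A)|+\frac2n .
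\]
\end{lemma}

Define
\[
T_n(\theta)=\sqrt{s_\theta}\,\max_{A\in\mathcal A_n}|\widehat F(A)-F_\theta(A)|,
\qquad
t_n=\sqrt{\frac{20(c+D)\log n}{m}} .
\]
Lemma~\ref{lem:dev} and a union bound give
\begin{equation}\label{eq:fit}
\Pb_{\theta,x}\bigl(T_n(\theta)\ge t_n\bigr)\le6n^{-D}\qquad\text{for all }\theta\text{ and }x.
\end{equation}
We use this twice. Taking $\theta=\theta_0$ shows that $T_n(\theta_0)<t_n$ with $\Pb_{\theta_0}$-probability tending to one. Integrating \eqref{eq:fit} against the prior, and using \textbf{P}, shows that
\[
\Mb_n\bigl(T_n(\theta)\ge t_n\text{ or }\theta\notin\mathcal F_n\bigr)\le6n^{-D}+\Pi_k(\mathcal F_n^c)=o(n^{-D/2}).
\]
By Theorem~\ref{th:transfer}, $T_n(\theta)<t_n$ and $\theta\in\mathcal F_n$ with high posterior probability. When these three properties hold, Lemma~\ref{lem:sets} and the triangle inequality through $\widehat F$ yield
\[
\sqrt{s_\theta}\,\|f_{l,\theta}-f_{l,\theta_0}\|_1\le2t_n+\frac{2t_n}{\sqrt{s_{\theta_0}}}+\frac2n .
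\]
This proves \eqref{eq:main}.

Now let $\sigma_n>0$ satisfy $\Pi_k(s_\theta\le\sigma_n)=o(n^{-D/2})$. By Theorem~\ref{th:transfer} and \eqref{eq:main}, with high posterior probability,
\begin{equation}\label{eq:sigma}
s_\theta>\sigma_n\qquad\text{and}\qquad\|f_{l,\theta}-f_{l,\theta_0}\|_1<K\sqrt{\frac{\log n}{n\sigma_n}} .
\end{equation}
It remains to choose $\sigma_n$.

Assume \textbf{A3}, and suppose that $s_\theta\le\sigma\le1/2$. Assign each column of $Q$ to a row where its minimum is attained, and let $J_i$ be the set of columns assigned to row $i$. Then $\sum_{j\in J_i}q_{ij}\le\sigma$ for every $i$, so no $J_i$ contains all the columns. Under the Dirichlet law with parameters $\alpha_1,\ldots,\alpha_k$, the sum of the coordinates in a nonempty proper subset $J$ is $\mathrm{Beta}(\alpha_J,\bar\alpha-\alpha_J)$, where $\alpha_J=\sum_{j\in J}\alpha_j$. Hence, under $\pi$, this sum is at most $\sigma$ with probability $O(\sigma^{\alpha_J})$. The rows are independent, $\sum_i\alpha_{J_i}=\bar\alpha$, and there are at most $k^k$ assignments. Therefore
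\begin{equation}\label{eq:prior}
\Pi_k(s_\theta\le\sigma)=O(\sigma^{\bar\alpha}).
\end{equation}
We may thus take $\sigma_n=n^{-D/(2\bar\alpha)}/M_n$ in \eqref{eq:sigma}. This gives \eqref{eq:dir}, since $K\sqrt{M_n}\le M_n$ for large $n$.

Assume \textbf{A3bis}. If $s_\theta\le\sigma$, then $q_{i1}\le\sigma$ for some $i$, so $\Pi_k(s_\theta\le\sigma)\le kCe^{-C/\sigma}$. Taking $\sigma_n=C/(D\log n)$ in \eqref{eq:sigma} gives \eqref{eq:exp}. \qed

\begin{proof}[Proof of Lemma \ref{lem:dev}]
Write $s=s_\theta$, $E_x=E_{\theta,x}$ and $\xi_i=\one_A(Z_i)-F_\theta(A)$. Since $|\xi_i|\le1$, we may assume $t\le1$.

All rows of $Q$ dominate the vector $(\min_iq_{ij})_j$, which has mass $s$. So $Q$ multiplies the oscillation (maximum minus minimum) of any function by at most $1-s$. The function $h(x)=E_x\xi_1$ has oscillation at most $1$, and all its iterates under $Q$ have mean zero under $\mu_\theta$. Hence $|E_x\xi_i|=|Q^{(i-1)l}h(x)|\le(1-s)^{i-1}$. By this bound and the Markov property, $v(x)=\sum_{i\ge1}E_x\xi_i$ satisfies
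\[
|v|\le1/s,\qquad v(x)=E_x[\xi_1+v(X_l)] .
\]

Let $|\lambda|\le s/2$ and $w=1+\lambda v$, so that $1/2\le w\le3/2$. Since $e^{\lambda\xi_1}\le1+\lambda\xi_1+\lambda^2$,
\[
e^{\lambda\xi_1}w(X_l)\le1+\lambda\bigl(\xi_1+v(X_l)\bigr)+\lambda^2\bigl(\xi_1v(X_l)+w(X_l)\bigr).
\]
The last bracket is at most $1/s+3/2\le5/(2s)$. Taking expectations, we get
\[
E_x\bigl[e^{\lambda\xi_1}w(X_l)\bigr]\le w(x)+\frac{5\lambda^2}{2s}\le e^{5\lambda^2/s}\,w(x).
\]
Applying this to each of the $m$ blocks, by the Markov property, and using $1/2\le w\le3/2$ gives
\[
E_x\,e^{\lambda(\xi_1+\cdots+\xi_m)}\le3e^{5m\lambda^2/s}.
\]
Markov's inequality with $\lambda=\pm st/10$ bounds each tail by $3e^{-mst^2/20}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sets}]
By \eqref{eq:marg} and \eqref{eq:lip}, for $\theta,\theta'\in\mathcal F_n$,
\[
\|f_{l,\theta}-f_{l,\theta'}\|_1\le\|p_\theta-p_{\theta'}\|_1+l\,n^a\max_j\|\gamma_j-\gamma'_j\| .
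\]
The vector $(p_\theta,\gamma_1,\ldots,\gamma_k)$ lies in $[-n^b,n^b]^{k^l+kd}$. Cut this cube by a regular grid into at most $n^c$ cells of side at most $n^{-a-2}$, with $c$ independent of $n$. For large $n$, two parameters whose vectors share a cell satisfy $\|f_{l,\theta}-f_{l,\theta'}\|_1\le1/n$.

For each cell reached by $\mathcal F_n$, choose one $\theta'\in\mathcal F_n$ whose vector lies in it, and put $A=\{f_{l,\theta'}>f_{l,\theta_0}\}$ in $\mathcal A_n$. For any $\theta\in\mathcal F_n$ with the same cell, $|F_\theta(A)-F_{\theta'}(A)|\le1/(2n)$, and so
\[
\|f_{l,\theta}-f_{l,\theta_0}\|_1\le\frac1n+2\bigl(F_{\theta'}(A)-F_{\theta_0}(A)\bigr)\le\frac2n+2\bigl(F_\theta(A)-F_{\theta_0}(A)\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

We have $\rho_\theta-1=s_\theta/(1-s_\theta)$, so $\min(\rho_\theta-1,1)\le2s_\theta\le2\sqrt{s_\theta}$. The first claim follows from \eqref{eq:main}. For the second, it is enough to show that $1-s_\theta$ exceeds a positive constant with high posterior probability, since $\rho_\theta-1$ is then at most a constant times $\sqrt{s_\theta}$.

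If the observations are not i.i.d., then $\delta=\|f_{L,\theta_0}-f_{1,\theta_0}^{\otimes L}\|_1>0$ for some $L$. Both $\mu_\theta=\mu_\theta Q$ and the rows of $Q$ dominate $(\min_iq_{ij})_j$, so each row is within $2(1-s_\theta)$ of $\mu_\theta$ in $\ell_1$ norm. Replacing the transitions by draws from $\mu_\theta$, one at a time, gives $\|f_{L,\theta}-f_{1,\theta}^{\otimes L}\|_1\le2L(1-s_\theta)$. Also,
\begin{equation}\label{eq:prod}
\|f_{1,\theta}^{\otimes L}-f_{1,\theta_0}^{\otimes L}\|_1\le L\|f_{1,\theta}-f_{1,\theta_0}\|_1\le L\|f_{L,\theta}-f_{L,\theta_0}\|_1 .
\end{equation}
It follows that
\[
\delta\le2L(1-s_\theta)+(L+1)\|f_{L,\theta}-f_{L,\theta_0}\|_1 .
\]
On the set where $1-s_\theta\le\delta/(4L)$, we thus have $s_\theta\ge1/2$ and $\|f_{L,\theta}-f_{L,\theta_0}\|_1\ge\delta/(2L+2)$. By \eqref{eq:main} with $L$ in place of $l$, this set has posterior probability $\oP$. \qed

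\subsection{Proof of Proposition \ref{prop}}

The assumptions are immediate for the Gaussian location family, with $D=4$ and $\bar\alpha=6$. The observations are i.i.d.\ with variance $2$. The function $\gamma\mapsto\|f_{1,\theta_0}-g_\gamma\|_1$ is therefore positive. It is continuous and tends to $2$ at infinity, so its infimum $\delta$ lies in $(0,2]$. In particular, the order is $2$.

With two states, a direct computation gives $1-s_\theta=|1-q_{12}-q_{21}|$ and
\[
f_{2,\theta}-f_{1,\theta}^{\otimes2}=(1-q_{12}-q_{21})\,(g_{\gamma_1}-f_{1,\theta})\otimes(f_{1,\theta}-g_{\gamma_2}).
\]
Put $r=\|f_{2,\theta}-f_{2,\theta_0}\|_1$. Since $f_{2,\theta_0}=f_{1,\theta_0}^{\otimes2}$, the left-hand side has $L_1$ norm at most $3r$, by \eqref{eq:prod} with $L=2$. If $r\le\delta/2$, then $\|g_{\gamma_j}-f_{1,\theta}\|_1\ge\delta/2$ for $j=1,2$, and hence $r\ge(1-s_\theta)\delta^2/12$. This last inequality is trivial if $r>\delta/2$. So, outside the prior null set $\{s_\theta=1\}$,
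\[
(\rho_\theta-1)\,\|f_{2,\theta}-f_{2,\theta_0}\|_1\ge s_\theta\,\delta^2/12 .
\]
By \eqref{eq:prior}, $\Pi_2(s_\theta\le n^{-2/5})=O(n^{-12/5})=o(n^{-D/2})$. Theorem~\ref{th:transfer} then gives $s_\theta>n^{-2/5}$ with high posterior probability. The result follows because $\sqrt{(\log n)/n}=o(n^{-2/5})$. \qed

\subsection{Proof of Theorem \ref{th:transfer}}\label{sec:pftransfer}

Fix a state $j$. By \textbf{A1} and Taylor's formula for $\log g_\gamma$, there are $z\in\R^d$ and $C_1>0$ such that, for all $\gamma$ in a ball around $\gamma_j^0$,
\[
0\le\int g_{\gamma_j^0}\log\frac{g_{\gamma_j^0}}{g_\gamma}\,\dd\nu\le z^T(\gamma-\gamma_j^0)+C_1\|\gamma-\gamma_j^0\|^2 .
\]
The right-hand side is nonnegative on the whole ball, which forces $z=0$. For the transitions, $\log u\le u-1$ gives
\[
\sum_jq^0_{ij}\log\frac{q^0_{ij}}{q_{ij}}\le\sum_j\frac{(q_{ij}-q_{ij}^0)^2}{q_{ij}},
\]
and the denominators are bounded away from zero near $\theta_0$. Hence, for $\theta$ near $\theta_0$ and every $x$, the Kullback--Leibler divergence between the laws of the complete data $(X_{1:n},Y_{1:n})$ under $\Pb_{\theta_0,x}$ and $\Pb_{\theta,x}$ satisfies
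\begin{equation}\label{eq:KL}
\sum_{t=1}^nE_{\theta_0,x}\biggl[\log\frac{q^0_{X_{t-1}X_t}}{q_{X_{t-1}X_t}}+\log\frac{g_{\gamma^0_{X_t}}(Y_t)}{g_{\gamma_{X_t}}(Y_t)}\biggr]\le C_2\,n\|\theta-\theta_0\|^2,
\end{equation}
with $C_2$ independent of $n$, $\theta$ and $x$.

Let $\phi_n\in[0,1]$ be the posterior probability in the statement. It is a function of $Y_{1:n}$, and by the definition of the posterior,
\begin{equation}\label{eq:bayes}
\sum_x\pi_{\mathcal X}(x)\int E_{\theta,x}\phi_n\,\Pi_k(\dd\theta)=\Mb_n(B_n).
\end{equation}
Fix $\eta>0$ and let $U_n=\{\theta:\|\theta-\theta_0\|\le\eta/\sqrt n\}$. The prior density is continuous and positive at the interior point $\theta_0$, so $\Pi_k(U_n)\ge c_\eta n^{-D/2}$ for some $c_\eta>0$ and all large $n$. By \eqref{eq:KL} and Pinsker's inequality, $E_{\theta_0,x}\phi_n\le\eta\sqrt{C_2}+E_{\theta,x}\phi_n$ for all $\theta\in U_n$ when $n$ is large. Averaging over $U_n$ with respect to the prior and using \eqref{eq:bayes}, we obtain
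\[
E_{\theta_0,x}\phi_n\le\eta\sqrt{C_2}+\frac{\Mb_n(B_n)}{\pi_{\mathcal X}(x)\,\Pi_k(U_n)}=\eta\sqrt{C_2}+o(1).
\]
Since $\eta$ is arbitrary, $E_{\theta_0,x}\phi_n\to0$ for every $x$. Averaging over $x$ with the weights $\mu_{\theta_0}(x)$ shows that $\phi_n\to0$ in mean under $\Pb_{\theta_0}$, hence in probability. \qed

\end{document}
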